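\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ut}{\mathcal U_{\mathrm{tr}}}
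\newcommand{\sG}{\mathsf G}
\newcommand{\Hel}{\mathsf{Hel}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[LDP for rapidly evolving sparse graphs]{Large Deviations for Rapidly Evolving Sparse Random Graphs in the Local Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Markovian network on $n$ vertices with bounded average degree, whose edges form and dissolve at rates accelerated by a factor $a(n)\to\infty$. We establish a large deviation principle, with speed $a(n)n$, for the occupation measure of its empirical neighborhood distribution. The rate function is explicit. The cost of maintaining a unimodular random tree is a squared Hellinger distance between the pair of trees obtained by deleting an edge and a pair of independent copies. The principle holds when $a(n)=o(\log n)$, and this range is sharp because short cycles have finite cost beyond it. At laws supported on trees the formula gives the exact rate for every $a(n)\to\infty$. We also treat a Glauber dynamics for sparse exponential random graphs with arbitrary local Hamiltonian. The main step is a lower bound valid for every unimodular tree, with no Markov, Gibbs or finite entropy assumption.
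\end{abstract}

\maketitle

\section{Introduction}

This paper studies rare events for a sparse random graph whose edges are renewed on a fast time scale. Many contact networks have both features \cite{HS}: at any instant a typical vertex has a few neighbors, and these change many times during the period of observation. What one records is then a time average of local statistics, such as degrees or counts of small subgraphs. One would like to know how likely such an average is to be atypical, and how the network arranges itself when it is.

For dense graphs the theory is well developed. Chatterjee and Varadhan \cite{CV} proved a large deviation principle (LDP) for the static Erd\H{o}s--R\'enyi graph, and Braunsteins, den Hollander and Mandjes \cite{BHM} treated its dynamic version on a finite horizon. The rapidly evolving regime was introduced by Bhamidi, Budhiraja and Ray \cite{BBR}, whose work is our starting point. Their rate function is the integral, over pairs of vertices and over time, of the Donsker--Varadhan cost \cite{DV}
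\begin{equation}\label{eq:Q}
\cQ(u,v^+,v^-)=\big(\sqrt{v^+(1-u)}-\sqrt{v^-u}\big)^2
\end{equation}
of keeping a two-state chain with rates $v^\pm$ in state $1$ for a fraction $u$ of the time. In the dense setting it is enough to tilt the edges independently.

For graphs of bounded average degree, graphons are replaced by local weak limits \cite{AL}, and the static LDP is due to Bordenave and Caputo \cite{BC}. It has been extended to marked graphs \cite{DA,BOPR}, rewritten in terms of relative entropies \cite{RY}, and applied to Gibbs conditioning \cite{CLRY}. Local limits of dynamic sparse graphs are constructed in \cite{DJ}. By recording the history of an edge as a mark, the static theory can describe a bounded time interval. To our knowledge, no LDP for the long-time behavior of the local structure was known.

We prove such an LDP. Let each absent edge appear at rate $a(n)\beta^+/n$ and each present edge disappear at rate $a(n)\beta^-$. For the law $\rho$ of a unimodular random tree, let $\vec\rho$ be the intensity measure of the pair of rooted trees left by deleting an edge at the root. We show that the cost per unit time, at speed $a(n)n$, of keeping the graph locally close to $\rho$ is
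\begin{equation}\label{eq:intro}
I(\rho)=\frac12\int\Big(\sqrt{\beta^+\,d(\rho\otimes\rho)}-\sqrt{\beta^-\,d\vec\rho}\,\Big)^2 ;
\end{equation}
see Theorems \ref{thm:main} and \ref{thm:all}. This is the sparse counterpart of \eqref{eq:Q}, and its minimizers can differ from those of the static problem. For instance, the cheapest way to maintain a degree distribution need not be a configuration model (Example \ref{ex:seg}). Corollary \ref{cor:ergm} extends the result to interacting edges.

The difficulty is in the lower bound. Formula \eqref{eq:intro} suggests how to tilt the rates, but the tilt is only a measurable function of two infinite trees, so it does not define a dynamics on a finite graph. If it is truncated, there is no evident reason for $\rho$ to remain even approximately invariant. If instead $\rho$ is approximated by the Markov laws of \cite{BC}, lower semi-continuity of $I$ gives an inequality in the wrong direction. Gluing finite pieces, which works on lattices, fails because the boundary of a ball in a tree is comparable to its volume. We therefore construct the dynamics on the infinite tree first, and show that the entropy cost of realizing its \emph{trajectories} on a finite graph is asymptotically at most \eqref{eq:intro}. Remark \ref{rem:method} outlines the argument.

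\subsection{Organization of the paper}
Section \ref{sec:setting} defines the model, the topology and the rate function. Section \ref{sec:main} contains the results and some examples. The remaining sections are devoted to proofs, and are described in Section \ref{sec:org}.

\section{Setting}\label{sec:setting}

Fix $\beta^+,\beta^-,T\in(0,\infty)$. Graphs on $[n]=\{1,\dots,n\}$ are simple and undirected, and $|G|$ is the number of edges of $G$.

\begin{defn}[Markovian sparse random graph]
Let $\{\sG(t):t\ge0\}$ be the process of graphs on $[n]$ in which, independently over pairs of vertices, an absent edge appears at rate $\beta^+/n$ and a present edge disappears at rate $\beta^-$. Given $a(n)\to\infty$, let $G^n(t)=\sG(a(n)t)$ for $t\in[0,T]$.
\end{defn}

The process is reversible for the Erd\H{o}s--R\'enyi law $\pi_n$ with edge probability $\beta^+/(\beta^++n\beta^-)$. The following is a standing assumption. It covers the stationary process and the process started from the empty graph.

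\begin{assump}\label{ass:init}
For some $C_0<\infty$ and all $n$, the law of $\sG(0)$ is at most $e^{C_0n}\pi_n$.
\end{assump}

We use a compactification of the local topology, for the reason given in Remark \ref{rem:hub}. Let $\cG$ consist of a point $\dagger$, with $\deg\dagger=\infty$, and of the isomorphism classes of connected, locally finite rooted graphs $(G,o)$ in which each vertex may also carry finitely many \emph{dangling} edges. A dangling edge counts in the degree and stands for an edge to a vertex of infinite degree. For $k\geq1$ put $[G,o]_k=\dagger$ if $\deg o>k$. Otherwise, let $[G,o]_k$ be the rooted subgraph induced on the vertices joined to $o$ by a path of length at most $k$ whose vertices all have degree at most $k$, with each vertex marked by its degree in $G$.

Give $\cG$ the topology generated by the maps $[\cdot]_k$. Each takes finitely many values, and a diagonal argument shows that $\cG$ is compact and metrizable. On graphs without dangling edges this is the usual local topology. Let $\cP$ be the space of probability measures on $\cG$ with the weak topology. The empirical neighborhood distribution of a graph $G$ on $[n]$ is
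\[
U(G)=\frac1n\sum_{v\in[n]}\delta_{(G,v)}\in\cP ,
\]
where $(G,v)$ denotes the component of $v$, rooted at $v$. Note that
\begin{equation}\label{eq:lip}
\text{changing one edge changes $[G,v]_k$ for at most $C_k$ vertices $v$,}
\end{equation}
with $C_k$ depending only on $k$.

A law $\rho\in\cP$ is \emph{unimodular} if $\int\sum_{v\sim o}f(G,o,v)\,d\rho=\int\sum_{v\sim o}f(G,v,o)\,d\rho$ for all measurable $f\ge0$. Dangling edges do not enter these sums. Let $\cU$ be the set of unimodular laws with $\int\deg o\,d\rho<\infty$, and let $\Ut$ be the set of those carried by trees. For $\rho\in\cU$ define a finite measure $\vec\rho$ on the locally compact space $\cX=\cG^2\setminus\{(\dagger,\dagger)\}$ by
\[
\int\phi\,d\vec\rho=\int\Big[\sum_{v\sim o}\phi\big((G-ov,o),(G-ov,v)\big)+m(o)\big(\phi(G^-,\dagger)+\phi(\dagger,G^-)\big)\Big]d\rho .
\]
Here $m(o)$ is the number of dangling edges at $o$, and $G^-$ is $(G,o)$ with one of them removed. The measure $\vec\rho$ is symmetric. For laws on trees, this symmetry is equivalent to unimodularity.

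For finite measures $\alpha,\gamma$ with total masses $|\alpha|,|\gamma|$, let
\[
\Aff(\alpha,\gamma)=\int\sqrt{d\alpha\,d\gamma},\qquad
\Hel(\alpha,\gamma)=\int\big(\sqrt{d\alpha}-\sqrt{d\gamma}\big)^2=|\alpha|+|\gamma|-2\Aff(\alpha,\gamma).
\]
We use the following standard facts. The affinity $\Aff$ is increasing in each argument, and does not decrease when a Markov kernel is applied to both arguments. In particular $\Hel(\alpha,\gamma)\ge(|\alpha|^{1/2}-|\gamma|^{1/2})^2$. Also, $\Hel$ is lower semi-continuous under vague convergence, being the supremum of $\int(1-e^{\phi})d\alpha+\int(1-e^{-\phi})d\gamma$ over continuous $\phi$ of compact support. Define
\begin{equation}\label{eq:I}
I_0(\rho)=\begin{cases}\frac12\Hel(\beta^+\rho\otimes\rho,\ \beta^-\vec\rho),&\rho\in\cU,\\ \infty,&\text{otherwise,}\end{cases}
\qquad
I(\rho)=\begin{cases}I_0(\rho),&\rho\in\Ut,\\ \infty,&\text{otherwise.}\end{cases}
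\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Large deviation principle for the occupation measure}
Let $\cM$ be the compact space of measures on $[0,T]\times\cP$ whose first marginal is Lebesgue measure, with the weak topology. Our object of study is
\[
\Theta^n(dt\,d\rho)=dt\,\delta_{U(G^n(t))}(d\rho)\in\cM .
\]
Put $J(\Theta)=\int I(\rho)\,\Theta(dt\,d\rho)$, and define $J_0$ in the same way from $I_0$. We use the usual definition of an LDP \cite{DZ}, and rate functions have compact level sets.

\begin{thm}\label{thm:main}
Suppose $a(n)\to\infty$ and $a(n)/\log n\to0$. Then $\{\Theta^n\}$ satisfies an LDP in $\cM$ with speed $a(n)n$ and rate function $J$.
\end{thm}

The upper restriction on $a(n)$ serves only to exclude cycles, and it cannot be relaxed.

\begin{thm}\label{thm:all}
Let $a(n)\to\infty$ be arbitrary. At speed $a(n)n$:
\begin{enumerate}[\upshape(a)]
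\item $\{\Theta^n\}$ satisfies the LDP lower bound with rate function $J$;
\item $\{\Theta^n\}$ satisfies the LDP upper bound with rate function $J_0$;
\item if $\liminf a(n)/\log n>0$, the upper bound with rate function $J$ fails.
\end{enumerate}
\end{thm}

Since $I=I_0$ on $\Ut$, parts (a) and (b) give the exact rate for small neighborhoods of every $\Theta$ carried by laws of trees, however fast the network evolves. We do not determine the rate at laws with cycles in the regime of (c).

\begin{rem}\label{rem:hub}
The singular part of $\vec\rho$ with respect to $\rho\otimes\rho$ describes edges whose deletion leaves two trees that do not occur as independent samples from $\rho$. By \eqref{eq:I}, each such edge costs $\beta^-$ per unit time, which is the cost of forbidding its deletion. So a vertex of large degree costs only a bounded amount per edge. For example, the uniformly rooted star with $N$ leaves has $I\le\beta^+/2+\beta^-$ for every $N$. The level sets of $I$ are thus not compact in the usual local topology, and this is why dangling edges are needed.
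\end{rem}

\begin{rem}\label{rem:method}
The upper bound follows from a lower semi-continuity property of the Dirichlet forms. A simultaneous limit in time and system size was studied for exclusion processes in \cite{BGL}. The lower bound has three steps.

First, we embed $\rho$ in a regular tree as an invariant percolation and construct a reversible dynamics for it, as a limit of finite systems with frozen exterior. The tilt is the classical one of \cite{DV,FT}.

Second, we count finite graphs carrying such trajectories, using the enumeration behind Bowen's $f$-invariant \cite{Bow} and the entropy of \cite{BC}, conditionally on the initial state as in the relative $f$-invariant of \cite{Sh1}. The exponent is a vertex term minus edge terms, and can be written with relative entropies as in \cite{RY}. The new point is to take, as reference measures, the reversible dynamics of the \emph{branches} of the tree. Each term then becomes an infinite sum of increments of Fisher information, and all but one summand per edge cancel. The sums converge after cutting a generic small fraction of the edges, by Russo's formula \cite{Ru}. (For a study of Glauber dynamics on trees through free energy, see \cite{Sh2}.)

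Third, the count concerns a bounded time interval and a specially chosen initial graph, whose cost we cannot control. We show that only the edges which survive the whole interval need to be planted. They are then reused in every later interval, so their cost is paid once.
\end{rem}

\subsection{Applications to rare event asymptotics}
As in \cite{BBR}, one may observe the network through a moving window. For $\epsilon\in(0,T)$ and $\Theta\in\cM$, let $\mathrm{Av}^\epsilon(\Theta)_t\in\cP$ be the average of $\rho$ under the normalized restriction of $\Theta(ds\,d\rho)$ to $\{|s-t|\le\epsilon\}$.

\begin{cor}\label{cor:av}
Under the assumptions of Theorem \ref{thm:main}, the paths $\mathrm{Av}^\epsilon(\Theta^n)$ satisfy an LDP in $C([0,T]:\cP)$ with speed $a(n)n$ and rate function $\phi\mapsto\inf\{J(\Theta):\mathrm{Av}^\epsilon(\Theta)=\phi\}$. Moreover, for continuous $V:\cG\to\mathbb R$,
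\[
\lim_{n\to\infty}\frac1{a(n)n}\log\EE\exp\Big(a(n)\int_0^T\sum_{v\in[n]}V(G^n(t),v)\,dt\Big)=T\sup_{\rho\in\Ut}\Big\{\int V\,d\rho-I(\rho)\Big\}.
\]
\end{cor}

\begin{example}
Let $\rho$ be the unimodular Galton--Watson tree with degree law $p$ of mean $\bar p\in(0,\infty)$. Then $\vec\rho=\bar p\,\hat\rho\otimes\hat\rho$, where $\hat\rho$ differs from $\rho$ only in that its root has $j$ children with probability $(j+1)p_{j+1}/\bar p$. Hence
\[
I(\rho)=\frac{\beta^++\beta^-\bar p}2-\sqrt{\frac{\beta^+\beta^-}{\bar p}}\Big(\sum_{j\ge0}\sqrt{(j+1)p_jp_{j+1}}\Big)^2 .
\]
This vanishes when $p$ is Poisson with mean $\beta^+/\beta^-$.
\end{example}

\begin{example}\label{ex:seg}
In the static problem, the tree of the previous example is the most likely one with degree law $p$ \cite{BC}. This can fail here. Let $p$ have support $\{0,1,3\}$, and let $\rho\in\Ut$ have degree law $p$. Deleting an edge at a vertex of degree $3$ produces a degree outside the support. So the only pair contributing to $\Aff(\rho\otimes\rho,\vec\rho)$ is a pair of isolated vertices. If $x\le p_1$ is the probability that the root lies in an isolated edge, then
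\[
I(\rho)=\tfrac12\Big(\beta^++\beta^-\Big(\bar p+\int m(o)\,d\rho\Big)\Big)-p_0\sqrt{\beta^+\beta^-x}.
\]
The unique minimizer has $x=p_1$ and no dangling edges. The network thus segregates completely, into isolated vertices, isolated edges and a $3$-regular part.
\end{example}

\subsection{Interacting edges}
Let $V$ be a function of $[\cdot]_k$ for some $k$, and put $V_n(G)=\sum_vV(G,v)$. Multiply the rate of each transition $G\to G'$ by $\exp\{(V_n(G')-V_n(G))/2\}$. The resulting Glauber dynamics is reversible for the sparse exponential random graph with law proportional to $e^{V_n}\pi_n$. For $(g,g')\in\cX$, let $\nabla V(g,g')$ be the total change in $V$, summed over all vertices, when the roots of $g$ and $g'$ are joined by an edge. The edge is dangling if one of the two is $\dagger$.

\begin{cor}\label{cor:ergm}
Theorem \ref{thm:main} holds for this dynamics, with $I$ replaced on $\Ut$ by
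\[
I_V(\rho)=\tfrac12\Hel\big(\beta^+e^{\nabla V/2}\rho\otimes\rho,\ \beta^-e^{-\nabla V/2}\vec\rho\,\big).
\]
\end{cor}

There is no restriction on the strength or the sign of the interaction.

\subsection{Organization of Proofs}\label{sec:org}
Section \ref{sec:upper} proves the upper bounds. Section \ref{sec:tree} contains the key entropy estimate on the regular tree. Section \ref{sec:lower} uses it to prove the lower bound and completes the proofs of Theorems \ref{thm:main} and \ref{thm:all}. The corollaries are proved in Section \ref{sec:cor}, and an approximation lemma is deferred to Section \ref{sec:aux}.

\section{LDP upper bound}\label{sec:upper}

\subsection{Compactness of level sets}
Call $\phi:\cX\to\mathbb R$ a \emph{test function} if, for some $k$, it depends only on $([\cdot]_k,[\cdot]_k)$ and vanishes when both are $\dagger$. Test functions determine vague convergence on $\cX$. Only edges with an endpoint of degree at most $k+1$ contribute to $\int\phi\,d\vec\rho$, and by unimodularity each can be counted from such an endpoint. Hence there is a function $\tilde\phi$ of $[\cdot]_{k+1}$ with
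\begin{equation}\label{eq:cont}
\int\phi\,d\vec\rho=\int\tilde\phi\,d\rho\qquad\text{for all }\rho\in\cU .
\end{equation}
Unimodularity can be tested on local functions that vanish unless both $o$ and $v$ have bounded degree, so it is preserved under weak limits. So is the absence of cycles.

Suppose $\rho_j\to\rho$ and $I_0(\rho_j)$ is bounded. Then $|\vec\rho_j|$ is bounded, and so are the mean degrees. Since $\deg o$ is lower semi-continuous, $\rho\in\cU$. By \eqref{eq:cont}, $\vec\rho_j\to\vec\rho$ vaguely, so $I_0(\rho)\le\liminf I_0(\rho_j)$. Thus $I_0$ and $I$ are lower semi-continuous, and $J_0$ and $J$ are rate functions on the compact space $\cM$.

\subsection{Proof of the upper bound}
For a law $\nu$ on graphs on $[n]$, the Dirichlet form of $\sG$ evaluated at $\sqrt{d\nu/d\pi_n}$ is
\[
\cD_n(\nu)=\sum_G\sum_{e\notin G}\Big(\sqrt{\beta^+\nu(G)/n}-\sqrt{\beta^-\nu(G+e)}\Big)^2 .
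\]

\begin{lem}\label{lem:gamma}
If the law of $U(G)$ under $\nu_n$ converges to $\vartheta$ along a subsequence, then $\liminf\cD_n(\nu_n)/n\ge\int I_0\,d\vartheta$ along it.
\end{lem}

\begin{proof}
We may assume that $\cD_n(\nu_n)/n$ is bounded. On triples $(G,u,v)$ with $u\ne v$ and $uv\notin G$, put $\alpha_n=\nu_n(G)/n^2$ and $\gamma_n=\nu_n(G+uv)/n$. Then $\cD_n(\nu_n)/n=\frac12\Hel(\beta^+\alpha_n,\beta^-\gamma_n)$. As $|\alpha_n|\le1$, the mass $|\gamma_n|=2\EE_{\nu_n}|G|/n$ is bounded. It follows that $\vartheta(\cU)=1$.

Push both measures forward by $(G,u,v)\mapsto(U(G),(G,u),(G,v))$. The image of $\alpha_n$ converges to $\vartheta(d\rho)\,\rho\otimes\rho$. By \eqref{eq:lip} and \eqref{eq:cont}, the image of $\gamma_n$ converges vaguely on $\cP\times\cX$ to $\vartheta(d\rho)\,\vec\rho$. The claim follows since $\Hel$ decreases under push-forward and is lower semi-continuous.
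\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(b)]
By Assumption \ref{ass:init} and since $a(n)\to\infty$, we may take $\sG$ stationary. Let $\psi\le I_0$ be continuous on $\cP$. The Feynman--Kac formula and the spectral theorem give
\[
\EE\exp\Big(a(n)n\int\psi\,d\Theta^n\Big)\le e^{a(n)T\lambda_n},\qquad
\lambda_n=\sup_\nu\Big\{n\,\EE_\nu\psi(U(G))-\cD_n(\nu)\Big\}.
\]
By Lemma \ref{lem:gamma} and compactness, $\limsup\lambda_n/n\le0$. So, by Chebyshev's inequality, small neighborhoods of $\Theta$ have exponential rate at least $\int\psi\,d\Theta$, up to an arbitrarily small error. Let $\psi\uparrow I_0$ and use the compactness of $\cM$.
\end{proof}

\begin{lem}\label{lem:cycles}
If $a(n)/\log n\to0$, the upper bound holds with rate function $J$.
\end{lem}

\begin{proof}
Again take $\sG$ stationary. If $J_0(\Theta)<J(\Theta)$, then $\Theta$ charges laws with cycles. So there are $k$, $\eps>0$ and a neighborhood of $\Theta$ with the following property: if $\Theta^n$ lies in it, then for a set of times of measure at least $\eps$, at least $\eps n$ of the neighborhoods $[G^n(t),v]_k$ contain a cycle. These cycles have length at most some $\ell=\ell(k)$ and use only vertices of degree at most $k$. At such times the graph therefore has $m=\lceil\eps'n\rceil$ vertex-disjoint cycles of length at most $\ell$, for some $\eps'>0$.

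The expected number of cycles of length at most $\ell$ under $\pi_n$ is bounded by a constant $C$, so this event has $\pi_n$-probability at most $C^m/m!$. By Markov's inequality the neighborhood has probability at most $TC^m/(\eps\,m!)=\exp(-(\eps'+o(1))n\log n)$. This is superexponentially small at speed $a(n)n$.
\end{proof}

\section{Reversible dynamics on the regular tree}\label{sec:tree}

Let $\TT$ be the Cayley tree of the free group with generators $s_1,\dots,s_r$. It has degree $d=2r$, origin $o$ and edge set $E$. The group acts freely on $E$, with orbit representatives $e_i=\{o,s_i\}$. Let $B_h(v)$ be the set of edges with both endpoints within distance $h$ of $v$. Put $B_h=B_h(o)$, and $B_h(e)=B_h(a)\cap B_h(b)$ for $e=ab$. We write $H$ for Shannon entropy and $\cR(\cdot\|\cdot)$ for relative entropy.

In this section $\mu$ is an \emph{arbitrary} invariant law on $\{0,1\}^E$. Fix $b^\pm>0$ and put $\kappa=\sqrt{b^+b^-}$. The \emph{free chain} on $\{0,1\}$ jumps up at rate $b^+$ and down at rate $b^-$, and has transition kernel $p_t$. For $x\in A\subseteq E$ let
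\[
u_x^A=\mu(\sigma_x=1\mid\sigma_{A\setminus\{x\}}),\qquad \Phi_x(A)=\int\cQ(u_x^A,b^+,b^-)\,d\mu .
\]
Since $\cQ$ is convex in $u$, the Fisher information $\Phi_x(A)$ is increasing in $A$. It is at most $b^++b^-$. Our goal is Proposition \ref{prop:key}.

\subsection{Construction of the dynamics}
Define flip rates
\[
c_x^A(\sigma)=\kappa\Big(\frac{u_x^A}{1-u_x^A}\Big)^{1/2}\ \text{ if }\sigma_x=0,\qquad
c_x^A(\sigma)=\kappa\Big(\frac{1-u_x^A}{u_x^A}\Big)^{1/2}\ \text{ if }\sigma_x=1 .
\]
They are finite $\mu$-a.s., and $\int(c_x^A)^2d\mu\le\kappa^2$. Write $\sigma^x$ for $\sigma$ flipped at $x$, and $\mu_A$ for the marginal of $\mu$ on $A$.

For finite $F\subseteq A$, freeze $\sigma_{A\setminus F}$ and flip each $x\in F$ at rate $c_x^A$. This is a finite Markov chain on the support of $\mu(\sigma_F\in\cdot\mid\sigma_{A\setminus F})$, and it is reversible for that law. It defines a symmetric Markov semigroup $P_t^{A,F}$ on $L^2(\mu_A)$, whose closed form is
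\[
\phi\mapsto\frac12\sum_{x\in F}\int c_x^A(\sigma)\big(\phi(\sigma^x)-\phi(\sigma)\big)^2d\mu_A ,
\]
on the domain where this is finite. These forms increase with $F$, and their supremum is finite on cylinder functions. We now use the monotone convergence theorem for forms \cite[Theorem 3.1]{Si}: if closed nonnegative forms increase to a densely defined limit, then the limit is closed and the associated operators converge to its operator in the strong resolvent sense. Hence $P_t^{A,F}$ converges strongly, as $F\uparrow A$, to a symmetric Markov semigroup $P_t^A$ that does not depend on the exhaustion.

We regard $P_t^A$ as a Markov kernel on $\{0,1\}^A$, defined $\mu_A$-a.e. It preserves $\mu_A$, and the construction commutes with translations. It is obtained from finite-dimensional conditional probabilities by limits in probability, so for random $A$ it has a version that is jointly measurable in $(A,\sigma)$.

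For a cylinder function $\phi$, put $\mathcal L\phi=\sum_xc_x^A(\phi(\sigma^x)-\phi(\sigma))\in L^2(\mu_A)$. Letting $F\uparrow A$ in Kolmogorov's equation gives $P_t^A\phi-\phi=\int_0^tP_s^A\mathcal L\phi\,ds$. Take $\phi$ to be the indicator of a configuration on a finite set $F\subseteq A$. We find that, as $t\downarrow0$, in $\mu$-probability,
\begin{equation}\label{eq:short}
P_t^A(\sigma,\{\sigma'_F=\sigma_F\})\to1,\qquad
t^{-1}P_t^A(\sigma,\{\sigma'_F=(\sigma^x)_F\})\to c_x^A(\sigma)\quad(x\in F).
\end{equation}

\subsection{The effect of cutting edges}
Let $\chi\subseteq E$ be a set of \emph{cut} edges. The \emph{cells} of $\chi$ are the edge sets of the components of $\TT$ after $\chi$ is removed. Let $K_t^\chi$ be the product kernel on $\{0,1\}^E$ that applies $P_t^A$ on each cell $A$ and $p_t$ on each cut edge. Put $f_x(\chi)=\Phi_x(A)$ if $x$ lies in the cell $A$, and $f_x(\chi)=0$ if $x\in\chi$. Then $f_x$ is decreasing in $\chi$. For $\chi\subseteq\chi'$ let
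\[
\cR_t(\chi,\chi')=\int\cR\big(K_t^\chi(\sigma,\cdot)\,\|\,K_t^{\chi'}(\sigma,\cdot)\big)\,\mu(d\sigma).
\]

\begin{lem}\label{lem:cut}
Suppose that $\chi\subseteq\chi'$ and that the edges of $\chi'\setminus\chi$ have a common endpoint. Then
\[
\sup_{t>0}\frac{\cR_t(\chi,\chi')}t\ \le\ \sum_{x\in E}\big(f_x(\chi)-f_x(\chi')\big)\ \le\ \liminf_{t\downarrow0}\frac{\cR_t(\chi,\chi')}t .
\]
\end{lem}

\begin{proof}
Assume $\chi'\neq\chi$. Only one cell $A$ of $\chi$ is affected. The other factors of the two kernels agree and can be dropped. The set $A$ splits into finitely many cells and cut edges of $\chi'$. For $x\in A$ put $c_x=c_x^A$. Let $\bar c_x=c_x^{A'}$ if $x$ lies in the cell $A'$ of $\chi'$, and let $\bar c_x$ be the rate of the free chain if $x\in\chi'$. Almost surely, $c_x>0$ implies $\bar c_x>0$. With $\ell(u,v)=u\log(u/v)-u+v$, we claim that
\begin{equation}\label{eq:ell}
\int\ell(c_x,\bar c_x)\,d\mu=f_x(\chi)-f_x(\chi').
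\end{equation}
Condition on $\sigma_{A\setminus\{x\}}$. The probability flux of $c_x$ equals $\kappa(u_x^A(1-u_x^A))^{1/2}$ in both directions, while $\log(c_x/\bar c_x)$ changes sign when $x$ is flipped. So the logarithmic term has conditional mean zero, and the integral equals $\int(\bar c_x-c_x)\,d\mu$. By \eqref{eq:Q},
\[
\int c_x\,d\mu=b^+\mu(\sigma_x=0)+b^-\mu(\sigma_x=1)-f_x(\chi),
\]
and the same identity holds for $\bar c_x$ and $\chi'$. This proves \eqref{eq:ell}.

For the first inequality, take a finite $F$ with $\chi'\setminus\chi\subseteq F\subseteq A$, and freeze $A\setminus F$ in both dynamics. We obtain two finite chains, with rates $c_x$ and $\bar c_x$, started from the same state. The first is stationary under $\mu_A$. The relative entropy of their path laws on $[0,t]$, averaged over the initial state, is thus $t\sum_{x\in F}\int\ell(c_x,\bar c_x)\,d\mu$. This bounds the averaged relative entropy of their laws at time $t$. Along a subsequence of an exhaustion $F\uparrow A$, both laws converge weakly for almost every initial state. Lower semi-continuity of relative entropy and Fatou's lemma give the inequality.

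For the second, let $F\subseteq A$ be finite. Let $P_x$ and $\bar P_x$ be the probabilities, under the two kernels, that $\sigma'_F=(\sigma^x)_F$. Since $\ell\ge0$, the relative entropy of the kernels at $\sigma$ is at least $\sum_{x\in F}\ell(P_x,\bar P_x)$. By \eqref{eq:short}, applied to each factor, $P_x/t\to c_x$ and $\bar P_x/t\to\bar c_x$ in $\mu$-probability. The function $\ell$ is homogeneous and lower semi-continuous. Fatou's lemma and \eqref{eq:ell} give the inequality with the sum restricted to $F$, and we let $F\uparrow A$.
\end{proof}

Now let $\chi$ be random, containing each edge independently with probability $q$. Put
\[
D_{x,y}=\EE\big[f_x(\chi)-f_x(\chi\cup\{y\})\big]\ge0,\qquad \Sigma_i=\sum_{x\in E}D_{x,e_i}.
\]
Call $q$ \emph{regular} if $\Sigma_1,\dots,\Sigma_r$ are finite.

\begin{lem}\label{lem:russo}
Almost every $q\in(0,1)$ is regular.
\end{lem}

\begin{proof}
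The function $g(q)=\sum_j\EE f_{e_j}(\chi)$ is decreasing, so it has a finite derivative at almost every $q$. Raising the density of cuts only on a finite set $F$ decreases $g$ by less than raising it everywhere. Russo's formula on $F$ then gives $-g'(q)\ge\sum_j\sum_{y\in F}D_{e_j,y}$. By translation invariance, $\sum_i\Sigma_i=\sum_j\sum_{y\in E}D_{e_j,y}\le-g'(q)$.
\end{proof}

\subsection{The entropy of the trajectories}\label{sec:traj}
Fix $L,\delta>0$ with $L/\delta$ an integer. Let $\xi\sim\mu$ be independent of $\chi$, and put $\zeta=(\xi,\chi)$. Given $\zeta$, let $Y(0)=\xi,Y(\delta),\dots,Y(L)$ be the Markov chain with kernel $K_\delta^\chi$. The pair $(\zeta,Y)$ is translation invariant. Given $\chi$, the restriction of $Y(t)$ to any cell $A$ has law $\mu_A$ for every $t$.

Write $Y_x$ for the trajectory of the edge $x$, and $p(y)=\prod_tp_\delta(y(t),y(t+\delta))>0$ for the probability of a trajectory $y$ under the free chain. For $1\le h\le R$ define
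\[
\Gamma_{h,R}=-H(Y_{B_h}\mid\zeta_{B_R})+\sum_{i=1}^r\Big(H(Y_{B_h(e_i)}\mid\zeta_{B_R(e_i)})-\EE\log p(Y_{e_i})\Big).
\]
In Section \ref{sec:count} this will be the cost of producing the trajectories $Y$ on a finite graph.

\begin{prop}\label{prop:key}
If $q$ is regular, then for every $L$,
\[
\limsup_{\delta\downarrow0}\ \limsup_{h\to\infty}\ \lim_{R\to\infty}\Gamma_{h,R}\ \le\ L\sum_{i=1}^r\Phi_{e_i}(E).
\]
\end{prop}

\begin{proof}
The variable $Y_{B_h}$ takes finitely many values. By martingale convergence, $\Gamma_{h,R}$ tends as $R\to\infty$ to the same expression with both conditionings replaced by $\zeta$. Call this limit $\Gamma_h$.

We compare $Y$ with the chains started from $\xi$ that have kernels $K_\delta^{\chi\cup B_1}$ and $K_\delta^{\chi\cup\{e_i\}}$. Let $\cR_h^o$ be the expected relative entropy of the conditional law of $Y_{B_h}$, given $\zeta$, with respect to that of the first chain on $B_h$. Define $\cR_h^i$ in the same way, with the window $B_h(e_i)$ and the second chain.

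For $\chi'$ as in Lemma \ref{lem:cut}, the relative entropy of one step depends only on the state of the affected cell $A$, which has law $\mu_A$ at all times. By the chain rule, the expected relative entropy of the whole trajectories is $(L/\delta)\,\EE\cR_\delta(\chi,\chi')$. Relative entropies increase to their full value along an increasing sequence of windows. Therefore
\begin{equation}\label{eq:chain}
\cR_h^o\le\frac L\delta\,\EE\cR_\delta(\chi,\chi\cup B_1),\qquad
\lim_{h\to\infty}\cR_h^i=\frac L\delta\,\EE\cR_\delta(\chi,\chi\cup\{e_i\}).
\end{equation}

For neighbors $a,b$, let $E_{b|a}$ be the set of edges on the $b$ side of $ab$, excluding $ab$. If $b\sim o$ and $x\in E_{b|o}\cup\{ob\}$, then $f_x(\chi\cup B_1)=f_x(\chi\cup\{ob\})$. Translation by $s_i$ maps the edge $\{o,s_i^{-1}\}$ to $e_i$ and the branch $E_{s_i^{-1}|o}$ to $E_{o|s_i}$. So Lemma \ref{lem:cut} and \eqref{eq:chain} give
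\begin{equation}\label{eq:vertex}
\cR_h^o\le L\sum_{b\sim o}\ \sum_{x\in E_{b|o}\cup\{ob\}}D_{x,ob}=L\sum_{i=1}^r\big(\Sigma_i+D_{e_i,e_i}\big)<\infty .
\end{equation}
The other half of Lemma \ref{lem:cut}, with Fatou's lemma, gives
\begin{equation}\label{eq:edge}
\liminf_{\delta\downarrow0}\lim_{h\to\infty}\cR_h^i\ge L\Sigma_i .
\end{equation}

Given $\zeta$, the first comparison chain is a product over the edges $ob$ and the branches $E_{b|o}$. The second is a product over $e_i$, $E_{s_i|o}$ and $E_{o|s_i}$. In both cases, the factor on a branch $E_{b|a}$ is the chain started from $\xi$ on that branch with the cuts $\chi\cap E_{b|a}$. Let $\nu_{b|a}$ be its law on $E_{b|a}\cap B_h(a)$, and put $\lambda_{b|a}=-\EE\log\nu_{b|a}(Y)$ and $\lambda_e=-\EE\log p(Y_e)$. Then
\begin{align*}
\cR_h^o&=-H(Y_{B_h}\mid\zeta)+\sum_{b\sim o}\big(\lambda_{ob}+\lambda_{b|o}\big),\\
\cR_h^i&=-H(Y_{B_h(e_i)}\mid\zeta)+\lambda_{e_i}+\lambda_{s_i|o}+\lambda_{o|s_i}.
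\end{align*}
By invariance, the sum in the first line is $\sum_i(2\lambda_{e_i}+\lambda_{s_i|o}+\lambda_{o|s_i})$. All its terms are finite by \eqref{eq:vertex}. Hence $\Gamma_h=\cR_h^o-\sum_i\cR_h^i$. On combining \eqref{eq:vertex} and \eqref{eq:edge}, the finite sums $\Sigma_i$ cancel. What remains is $L\sum_iD_{e_i,e_i}$, and $D_{e_i,e_i}=\EE f_{e_i}(\chi)\le\Phi_{e_i}(E)$.
\end{proof}

\section{LDP lower bound}\label{sec:lower}

Call $\rho\in\Ut$ \emph{bounded} if it has no dangling edges and its degrees are at most some $\Delta\geq1$. In Sections \ref{sec:embed}--\ref{sec:block} we fix such a $\rho$, take $d\ge4\Delta$, and set
\[
b^+=\beta^+/d,\qquad b^-=\beta^- .
\]
We call an edge \emph{open} if its state is $1$.

\subsection{Embedding in the regular tree}\label{sec:embed}
Sample a tree from $\rho$ and embed it in $\TT$ with its root at $o$, sending the children of each vertex to distinct available neighbors chosen uniformly at random. Declare its edges open and all other edges at its vertices closed. Put $w=1-\deg(o)/d$ and $\bar w=\int w\,d\rho$. Beyond each of these closed edges, embed in the same way an independent tree with law $w\rho/\bar w$, avoiding the closed edge. Continue recursively, and let $\mu$ be the law of the resulting configuration.

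\begin{lem}\label{lem:embed}
The law $\mu$ is invariant under all automorphisms of $\TT$, and the open cluster of $o$ has law $\rho$. Moreover, $\limsup_{d\to\infty}\sum_{i=1}^r\Phi_{e_i}(E)\le I(\rho)$.
\end{lem}

\begin{proof}
Let $N$ be the kernel that embeds a given rooted tree at the top of a branch of $\TT$ and completes the configuration on that branch as above. For an edge $e$ at $o$, the configurations on its two sides satisfy
\[
\mu(\sigma_e=1,\,\cdot\,)=d^{-1}\vec\rho\,(N\otimes N),\qquad
\mu(\sigma_e=0,\,\cdot\,)=\bar w^{-1}(w\rho\otimes w\rho)(N\otimes N).
\]
Both measures are symmetric. So $\mu$ is invariant under an automorphism exchanging the endpoints of $e$. It is also invariant under those fixing $o$, and hence under all automorphisms. Finally,
\[
\Phi_e(E)=\Hel\big(b^+\mu(\sigma_e=0,\cdot),\,b^-\mu(\sigma_e=1,\cdot)\big)\le d^{-1}\Hel\big(\beta^+\bar w^{-1}w\rho\otimes w\rho,\ \beta^-\vec\rho\big).
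\]
Sum over the $r=d/2$ generators and use that $w\to1$ uniformly.
\end{proof}

\subsection{Counting trajectories on a finite graph}\label{sec:count}
A \emph{host} on $[n']$ is a tuple $\tau=(\tau_1,\dots,\tau_r)$ of permutations. We view it as a multigraph with an edge $(v,i)$ of label $i$ from $v$ to $\tau_i(v)$. For each $v$, a marking of the host edges pulls back to a marking of $E$, by the label-preserving covering map with $o\mapsto v$. Taking $v$ uniform gives the \emph{empirical law} of the marking on any window. The \emph{open part} of a host with edge states $\xi\in\{0,1\}^{[n']\times[r]}$ is $\omega=\{(v,i,\tau_i(v)):\xi(v,i)=1\}$.

Fix $q,L,\delta,h,R$, and let $(\zeta,Y)$ be as in Section \ref{sec:traj}, for the law $\mu$ just constructed.

\begin{prop}\label{prop:count}
There are $n'=n-o(n)$, with $n'\le n$, and sets $\Omega_n$ of open parts on $[n']$ with the following properties. Each $\omega\in\Omega_n$ has degrees at most $\Delta$, and has at most $(\Delta/d+o(1))n$ edges of each label. The set $\cB_n$ of pairs $(\tau,\xi)$ with open part in $\Omega_n$ satisfies $|\cB_n|\ge(n'!)^re^{-O(n)}$.

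Choose $(\tau,\xi)$ uniformly from $\cB_n$ and run independent free chains on the host edges, started from $\xi$. Then, with probability at least $\exp(-n\Gamma_{h,R}-o(n))$, both of the following hold:
\begin{enumerate}[\upshape(i)]
\item the host has at most $\sqrt n$ cycles of length at most $2R+1$, counting loops and double edges;
\item the empirical law on $B_h$ of the trajectories at times $0,\delta,\dots,L$ is within $o(1)$ of the law of $Y_{B_h}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: enumeration.} Let $P$ be the law of $W=(\zeta_{B_R},Y_{B_h})$. For a neighbor $s$ of $o$, let $W^s$ be the restriction of $W$ to the windows $(B_R(os),B_h(os))$. Translation by $s_i$ identifies the values of $W^{s_i^{-1}}$ with those of $W^{s_i}$. Call a law of $W$ \emph{balanced} if these two restrictions have the same distribution for each $i$.

The balanced laws supported in $\operatorname{supp}P$ form a rational polytope containing $P$. So there are $n'=n-o(n)$, with $n'\le n$, and laws $P_n\to P$ in this polytope such that $n'P_n$ is integer valued. Let $\cA_n$ be the set of hosts with edge markings $(\chi,y)$ whose empirical law is $P_n$. Here $y$ assigns a trajectory to each edge, and $\xi=y(0)$.

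An element of $\cA_n$ determines windows $(w_v)_{v\in[n']}$ with empirical law $P_n$ and
\begin{equation}\label{eq:match}
w_v^{s_i}=w_{\tau_i(v)}^{s_i^{-1}}\qquad\text{for all }v,i .
\end{equation}
Conversely, suppose that windows and permutations satisfy \eqref{eq:match}, and mark the edge $(v,i)$ by the value of $w_v$ at $e_i$. Induction on the distance from $o$ shows that $w_v$ is the pull-back of this marking, because the part of $B_j$ in the direction $s$ lies in $B_j(os)$. Hence
\begin{equation}\label{eq:count}
\begin{split}
|\cA_n|&=\frac{n'!}{\prod_w(n'P_n(w))!}\prod_{i=1}^r\prod_c\big(n'P_n(W^{s_i}=c)\big)!\\
&=(n'!)^r\exp\Big(n\Big[H(W)-\sum_iH(W^{s_i})\Big]+o(n)\Big).
\end{split}
\end{equation}

Under the uniform law on $\cA_n$, given the windows, the $\tau_i$ consist of independent uniform bijections between classes of size proportional to $n$. The expected number of cycles of length at most $2R+1$ is therefore $O(1)$. We discard from $\cA_n$ the elements that violate (i), and this does not affect the estimate in \eqref{eq:count}. Let $\Omega_n$ be the set of open parts, at time $0$, of the remaining elements. The bounds on degrees and labels follow from the choice of $P_n$.

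\emph{Step 2: the weight of the trajectories.} Put $F_R=H(\xi_{B_R})-\sum_iH(\xi_{B_R(e_i)})$, and let $H(q)$ be the binary entropy. Since $\chi$ is i.i.d.\ and independent of $\xi$, and $|B_R|-\sum_i|B_R(e_i)|=r$, we have
\[
H(W)-\sum_iH(W^{s_i})+\sum_i\EE\log p(Y_{e_i})=F_R+rH(q)-\Gamma_{h,R}.
\]
At most $\exp(nrH(q)+o(n))$ different markings $\chi$ occur in $\cA_n$. For each element of $\cA_n$, the free chains started from $y(0)$ produce $y$ with probability $\exp(n\sum_i\EE\log p(Y_{e_i})+o(n))$. Summing over the distinct pairs $(\tau,y)$ that occur, we see that (i) and (ii) hold with probability at least
\begin{equation}\label{eq:weight}
|\cB_n|^{-1}(n'!)^r\exp\big(nF_R-n\Gamma_{h,R}-o(n)\big).
\end{equation}
As this is at most $1$, the lower bound on $|\cB_n|$ follows.

\emph{Step 3: the size of $\cB_n$.} Fix $\omega\in\Omega_n$ and complete it to a host uniformly at random. For each label, the closed edges then form a uniform bijection between two sets of size at least $n/2$. All but $o(n)$ vertices have an acyclic $R$-neighborhood in $\omega$. The empirical law of these labeled neighborhoods converges to their law under $\mu$, uniformly in $\omega$.

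Explore the $R$-neighborhoods in the host of two independent uniform vertices. Only boundedly many closed edges are revealed. Each leads to an asymptotically uniform vertex among those at which an edge of that label and direction is not open, and collisions have vanishing probability. This is the recursive construction of $\mu$ in Section \ref{sec:embed}, run twice independently. By the second moment method, the empirical law of $\xi$ on $B_R$ converges in probability to $\mu_{B_R}$, uniformly in $\omega$.

So at least half of the elements of $\cB_n$ have empirical law within $o(1)$ of $\mu_{B_R}$. Empirical laws are balanced, and there are only polynomially many of them. Applying the enumeration \eqref{eq:count} to the marking $\xi$ alone gives $|\cB_n|\le(n'!)^r\exp(nF_R+o(n))$. Substituting this in \eqref{eq:weight} completes the proof.
\end{proof}

\subsection{A repeatable block}\label{sec:block}
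We now return to the process $\sG$, and write $\PP_S$ for its law when started from $S$. Since the edges are independent, for every $C$ there is $C'=C'(C,\beta^\pm)$ such that, for large $n$,
\begin{equation}\label{eq:jump}
\PP_G(\sG(1)=S)\ge e^{-C'n}\,n^{-|S\setminus G|}\qquad\text{whenever }|G|,|S|\le Cn .
\end{equation}

\begin{prop}\label{prop:block}
Let $\rho$ be bounded, let $\cO$ be a neighborhood of $\rho$, and let $1/\eps\ge2$ be an integer. There are $L\ge1/\eps$ and families $\mathscr S_n$ of graphs on $[n]$ with at most $\Delta n$ edges such that, for large $n$,
\begin{equation}\label{eq:many}
\sum_{S\in\mathscr S_n}n^{-|S|}\ge e^{-O(n)},
\end{equation}
and for every $S\in\mathscr S_n$,
\begin{equation}\label{eq:block}
\PP_S\big(U(\sG(t))\in\cO\text{ for all }t\in[\eps L,L],\ \ \sG(L+1)=S\big)\ge e^{-nL(I(\rho)+2\eps)} .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} By \eqref{eq:lip}, we can choose $k$ and $\eta>0$ so that the following holds. If the laws of $[\cdot]_k$ under $U(G)$ and $\rho$ are within total variation distance $\eta$, and $G'$ differs from $G$ in at most $5\eta n$ edges, then $U(G')\in\cO$. With $C'=C'(\Delta,\beta^\pm)$ from \eqref{eq:jump}, put
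\[
L_j=(\Delta+C'+3)\,\eps^{-j-1},\qquad m=\lceil\Delta/\eta\rceil,\qquad M=L_m(I(\rho)+1)+2 .
\]
The block length $L$ will be one of $L_1,\dots,L_m$.

In the model of Proposition \ref{prop:count}, call the first opening of an initially closed edge an \emph{arrival}. Say that an edge \emph{returns} if it opens after having been open before. A Poisson variable, or a sum of independent Bernoulli variables, with mean at most $\lambda n$ exceeds $\gamma n$ with probability at most $(e\lambda/\gamma)^{\gamma n}$. Using this bound, we choose constants so that each of the following events has probability at most $e^{-Mn}$ for large $n$, given any $(\tau,\xi)\in\cB_n$.
\begin{enumerate}[(B1)]
\item There are more than $Kn$ arrivals by time $L_m$.
\item More than $\eta n$ edges return by time $L_m$.
\item Some label has more than $\theta n$ arrivals by time $L_m$.
\item Some interval $[j\delta,(j+1)\delta]\subseteq[0,L_m]$ contains more than $\eta n$ flips.
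\end{enumerate}

The mean in (B1) is at most $\beta^+L_mn/2$, so $K$ can be chosen independently of $d$. Next choose $\theta\in(0,1/6)$ with
\begin{equation}\label{eq:theta}
(1-3\theta)^{-K}e^{3\theta\beta^+L_m/2}\le e .
\end{equation}
The means in (B2) and (B3) are at most a constant times $n/d$. Choose $d$ large enough to handle these two events, and so that $\Delta/d<\theta$ and $\sum_i\Phi_{e_i}(E)\le I(\rho)+\eps$ (Lemma \ref{lem:embed}). By Lemma \ref{lem:russo}, choose a regular $q$ with $q|B_{k+1}|<\eta$ and $qr<1/4$.

Let $\psi(t)=\sum_i\PP(Y_{e_i}(0)=Y_{e_i}(t)=1)$. By the semigroup property this does not depend on the time grid, and $0\le\psi\le\Delta/2$. Telescoping shows that some $L=L_j$, $1\le j\le m$, satisfies
\begin{equation}\label{eq:scale}
\psi(\eps L)-\psi(L)\le\eta/2 .
\end{equation}
Finally, choose $\delta$ dividing $\eps L$ and small enough for (B4), and then $R\ge h\ge k+1$, such that $\Gamma_{h,R}\le L(I(\rho)+\eps)+1$. This is possible by Proposition \ref{prop:key}.

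Let $\cE$ be the event that (i) and (ii) of Proposition \ref{prop:count} hold and none of (B1)--(B4) occurs. By the choice of $M$,
\begin{equation}\label{eq:E}
\PP(\cE)\ge\exp\big(-n(L(I(\rho)+\eps)+1)-o(n)\big).
\end{equation}

\emph{Step 2: forgetting the short-lived edges.} Let $\omega$ be the initial open part, and let $\omega'\subseteq\omega$ be the set of edges that stay open throughout $[0,L]$. Let $S(\omega')$ be the simple graph on $[n]$ underlying $\omega'$. Let $\mathbf a$ be the list of arrivals in $[0,L]$, each recorded with its time, label, ordered endpoints and the length of the open period that it starts.

From these data, build a process $G^*$ of simple graphs on $[n]$. The edges of $S(\omega')$ are always present. An arrival creates an edge for the recorded length of time, unless it is a loop or that edge is already present. We claim that on $\cE$, for large $n$,
\begin{equation}\label{eq:good}
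U(G^*(t))\in\cO\ \text{ for all }t\in[\eps L,L],\qquad |G^*(L)|\le\Delta n .
\end{equation}

At a grid time $t$, the law of $Y(t)$ on $B_{k+1}$ is within $q|B_{k+1}|$ of $\mu_{B_{k+1}}$, because $B_{k+1}$ lies in one cell when it contains no cut. By (i) and (ii), after deleting at most $\sqrt n$ edges, the open graph at a grid time is simple and its law of $[\cdot]_k$ is within $\eta$ of that of $\rho$. At any other time the open graph differs from one of these in at most $\eta n$ further edges, by (B4).

Now let $t\in[\eps L,L]$. The graph $G^*(t)$ is contained in the open graph. Apart from $O(\sqrt n)$ loops and multiple edges, an open edge that is missing from $G^*(t)$ has either returned, or stays open throughout $[0,\eps L]$ but not throughout $[0,L]$. There are at most $\eta n$ edges of the first kind. Let $N(t)$ count the edges open at both times $0$ and $t$. The number of edges of the second kind is at most $N(\eps L)-N(L)+\eta n$, and this is at most $2\eta n$ by (ii) and \eqref{eq:scale}. The total discrepancy is below $5\eta n$, which proves the first part of \eqref{eq:good}. The second holds because, by (ii), at most $(\Delta/2+qr+o(1))n$ edges are open at time $L$.

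\emph{Step 3: comparison with $\sG$.} Condition on $\omega$. Then $\omega'$ and $\mathbf a$ are independent, and for each $\omega_0\subseteq\omega$,
\[
\PP(\omega'=\omega_0\mid\omega)\le e^{-\beta^-L|\omega_0|}\le e^{-\beta^-L|S(\omega_0)|}.
\]
Let $N_i(t)$ be the number of initially closed edges of label $i$ with no arrival before $t$. Given the past of $\mathbf a$, these edges still form a uniform bijection. So an arrival of label $i$ from $u$ to $v$ has intensity either $0$ or $\beta^+/(dN_i(t))$, and the total intensity is $(\beta^+/d)\sum_iN_i(t)$. The recorded lengths are independent exponentials of rate $\beta^-$.

Compare this with the Poisson process that has intensity $\beta^+/(dn)$ for every $(i,u,v)\in[r]\times[n]^2$, and the same lengths. Its total intensity is $\beta^+n/2$. On $\cE$ there are at most $Kn$ arrivals, and $N_i(t)\ge(1-3\theta)n$. So the density of the law of $\mathbf a$ with respect to the Poisson law is at most
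\[
(1-3\theta)^{-Kn}e^{3\theta\beta^+Ln/2}\le e^n
\]
there, by \eqref{eq:theta}. Under the Poisson law, each unordered pair receives arrivals at rate $\beta^+/n$. The process $G^*$ built from a graph $S$ is then exactly $\sG$ started from $S$ and conditioned on the survival of all edges of $S$ up to time $L$. This survival has probability $e^{-\beta^-L|S|}$.

Let $Q(S)$ be the $\PP_S$-probability that the edges of $S$ survive up to time $L$ and that $\sG$ satisfies \eqref{eq:good}. Summing over $\omega_0$, we have shown that
\begin{equation}\label{eq:compare}
\PP(\cE\mid\omega)\le2^{\Delta n}e^n\max_{\omega_0\subseteq\omega}Q(S(\omega_0)).
\end{equation}
Call $\omega$ \emph{good} if $\PP(\cE\mid\omega)\ge\PP(\cE)/2$. For each good $\omega$, let $S_\omega$ be a graph $S(\omega_0)$ attaining the maximum in \eqref{eq:compare}. Let $\mathscr S_n$ be the set of these graphs. On the event defining $Q(S)$ we have $\sG(L)\supseteq S$, so by \eqref{eq:jump} the process is back at $S$ at time $L+1$ with conditional probability at least $e^{-C'n}$. By \eqref{eq:E} and \eqref{eq:compare}, the left side of \eqref{eq:block} is thus at least
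\[
\exp\big(-n(L(I(\rho)+\eps)+\Delta+C'+3)\big).
\]
Since $\eps L\ge\Delta+C'+3$, this proves \eqref{eq:block}.

\emph{Step 4: the size of $\mathscr S_n$.} The good $\omega$ have total probability at least $\PP(\cE)/2\ge e^{-O(n)}$. An open part with $m_i$ edges of label $i$ has probability
\[
|\cB_n|^{-1}\prod_i(n'-m_i)!\le e^{O(n)}n^{-|\omega|}.
\]
So the sum of $n^{-|\omega|}$ over good $\omega$ is at least $e^{-O(n)}$. An $\omega$ with $S_\omega=S$ consists of one labeled, oriented edge over each edge of $S$, and $j\geq0$ further triples out of at most $rn^2$. Hence
\[
\sum_{\omega:\,S_\omega=S}n^{-|\omega|}\le\Big(\frac dn\Big)^{|S|}\sum_{j\ge0}\frac{(rn^2)^j}{j!\,n^j}\le d^{\Delta n}e^{rn}n^{-|S|},
\]
and \eqref{eq:many} follows.
\end{proof}

\subsection{Completing the proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:all}(a)]
Let $J(\Theta)<\infty$, let $\mathcal N$ be an open neighborhood of $\Theta$, and let $\gamma>0$. Split $[0,T]$ into $N$ equal intervals. For each $j$, independently sample $\rho_j$ from the $\cP$-marginal of $\Theta$ restricted to the $j$th interval and normalized. Let $\Theta'$ equal $dt\,\delta_{\rho_j}$ on that interval. Then $\EE J(\Theta')=J(\Theta)$, and $\Theta'\to\Theta$ in probability as $N\to\infty$. By Markov's inequality, $J(\Theta')<J(\Theta)+\gamma$ with probability bounded away from zero. So for large $N$ some realization satisfies this inequality and lies in $\mathcal N$. By Lemma \ref{lem:approx}, we may assume that each $\rho_j$ is bounded.

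Choose neighborhoods $\cO_j$ of $\rho_j$ and a small $\eps$ with the following property: $\Theta^n\in\mathcal N$ whenever, for each $j$, $U(G^n(t))\in\cO_j$ outside a fraction $3\eps$ of the $j$th interval. Apply Proposition \ref{prop:block} to each $(\rho_j,\cO_j,\eps)$, and let $\mathscr S_n^j$ be the resulting family.

By Assumption \ref{ass:init}, there is $C$ such that $|\sG(0)|\le Cn$ with probability at least $1/2$. On the time scale of $\sG$, each interval has length $a(n)T/N$. In the $j$th interval we require three things of $\sG$.
\begin{enumerate}[(1)]
\item It is in $\mathscr S_n^j$ after one unit of time. By \eqref{eq:jump} and \eqref{eq:many}, this has conditional probability at least $e^{-O(n)}$.
\item It then repeats the block \eqref{eq:block} as many times as will fit.
\item It makes no jump in the bounded time that remains. This has conditional probability at least $e^{-O(n)}$.
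\end{enumerate}
Within a block, $U(\sG(t))\in\cO_j$ outside a fraction $2\eps$ of the time. By the Markov property, for large $n$,
\[
\PP(\Theta^n\in\mathcal N)\ge\exp\Big(-O(n)-a(n)n\frac TN\sum_{j=1}^N\big(I(\rho_j)+2\eps\big)\Big).
\]
As $a(n)\to\infty$, the term $O(n)$ is negligible. Let $\eps$ and $\gamma$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}(c)]
Let $S$ consist of $\lfloor n/3\rfloor$ disjoint triangles. By \eqref{eq:jump}, $\sG(1)=S$ with probability at least $e^{-O(n\log n)}$. The process then makes no jump up to time $a(n)T$ with probability at least $e^{-O(a(n)n)}$. If $\liminf a(n)/\log n>0$, the product is at least $e^{-O(a(n)n)}$. On this event, for large $n$, $\Theta^n$ lies in the closed set on which the time-averaged probability that $[\cdot]_2$ is a triangle is at least $1/2$. On that set $J=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
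Combine Theorem \ref{thm:all}(a) with Lemma \ref{lem:cycles}.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:av}]
Every $\Theta\in\cM$ has Lebesgue time marginal. So $\Theta\mapsto\mathrm{Av}^\epsilon(\Theta)_t$ is continuous for each $t$, and the paths $\mathrm{Av}^\epsilon(\Theta)$ are equicontinuous. Thus $\mathrm{Av}^\epsilon$ is continuous, and the contraction principle gives the first claim. The second is Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, since $J$ is linear in $\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ergm}]
By Girsanov's formula, the density of the interacting dynamics with respect to the original one, with the same initial law, is
\[
\exp\Big(\tfrac12\big(V_n(G^n(T))-V_n(G^n(0))\big)-a(n)\int_0^T\Lambda_n(G^n(t))\,dt\Big).
\]
Here $\Lambda_n(G)$ is the difference of the total jump rates at $G$, before acceleration. The first term in the exponent is $O(n)$.

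The change in $V_n$ caused by flipping an edge is bounded, and vanishes unless an endpoint has degree at most $k+1$. So the contribution of deletions to $\Lambda_n(G)$ is $n$ times the integral of a continuous function against $U(G)$, as in \eqref{eq:cont}. For all but $O(n)$ pairs $(u,v)$, the contribution of adding $uv$ is $(\beta^+/n)(e^{\nabla V/2}-1)$ evaluated at $((G,u),(G,v))$, where we set $\nabla V(\dagger,\dagger)=0$. Hence $\Lambda_n(G)=n\Lambda(U(G))+O(1)$ uniformly in $G$, where $\Lambda$ is continuous on $\cP$. On $\Ut$,
\[
\Lambda(\rho)=\frac{\beta^+}2\int(e^{\nabla V/2}-1)\,d(\rho\otimes\rho)+\frac{\beta^-}2\int(e^{-\nabla V/2}-1)\,d\vec\rho .
\]
Tilting the LDP of Theorem \ref{thm:main} by the bounded continuous function $-\int\Lambda\,d\Theta$ gives the rate function $\int(I+\Lambda)\,d\Theta$. The factors $e^{\pm\nabla V/2}$ cancel in the affinity, so $I+\Lambda=I_V$ on $\Ut$.
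\end{proof}

\section{An Auxiliary Result}\label{sec:aux}

\begin{lem}\label{lem:approx}
For every $\rho\in\Ut$ there are bounded laws $\rho_j\to\rho$ with $\limsup I(\rho_j)\le I(\rho)$.
\end{lem}

\begin{proof}
Write $A(\rho)=\Aff(\rho\otimes\rho,\vec\rho)$, so that $I(\rho)=\frac12(\beta^++\beta^-|\vec\rho|)-\sqrt{\beta^+\beta^-}A(\rho)$. We make two successive approximations. In each of them $|\vec\rho|$ does not increase, and the lower limit of $A$ is at least $A(\rho)$.

First, delete all edges, dangling or not, at vertices of degree greater than $K$. Let $\rho_K$ be the law of the component of the root. Then $\rho_K\in\Ut$, $\rho_K\to\rho$ and $|\vec\rho_K|\le|\vec\rho|$. Let $Z_K$ be the set of pairs of trees whose roots both have degree less than $K$. For such a pair, pruning commutes with joining the two roots by an edge. So $\vec\rho_K$ dominates the image of $1_{Z_K}\vec\rho$ under pruning both trees, and
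\[
A(\rho_K)\ge\Aff(1_{Z_K}\rho\otimes\rho,\,1_{Z_K}\vec\rho)\uparrow A(\rho).
\]

We may therefore assume that the degrees are bounded and that $\gamma=\int m(o)\,d\rho>0$. Let $\hat\rho$ be the law of $G^-$ under $\gamma^{-1}m(o)\rho$. Complete each dangling edge with a new vertex of degree $N$, whose other $N-1$ edges lead to independent trees of law $\hat\rho$, completed recursively in the same way. This defines a Markov kernel $\mathsf K$. Let $\rho^{(j)}$ be the law of a root joined to $j$ independent trees of law $\hat\rho\mathsf K$, and put
\[
\tilde\rho=\frac{\rho\mathsf K+(\gamma/N)\rho^{(N)}}{1+\gamma/N}.
\]
If $\vec\rho^{\,\circ}$ is the part of $\vec\rho$ coming from edges that are not dangling, the edge measure of $\tilde\rho$ is
\[
\frac{\vec\rho^{\,\circ}(\mathsf K\otimes\mathsf K)+\gamma\,\hat\rho\mathsf K\otimes\rho^{(N-1)}+\gamma\,\rho^{(N-1)}\otimes\hat\rho\mathsf K}{1+\gamma/N}.
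\]
It is symmetric, so $\tilde\rho\in\Ut$, and its mass is at most $|\vec\rho|$. The law $\tilde\rho$ is bounded, and it converges to $\rho$ as $N\to\infty$. Since $\rho(\{\dagger\})=0$, we have $A(\rho)=\Aff(\rho\otimes\rho,\vec\rho^{\,\circ})$. The two monotonicity properties of the affinity give $A(\tilde\rho)\ge(1+\gamma/N)^{-3/2}A(\rho)$, which completes the proof.
\end{proof}

\end{document}
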